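# A short proof of Glöckner's theorem on the homotopy of dense directed unions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glöckner proved that if a space $M$ contains a dense directed union of spaces $M_\alpha$ and admits well-filled charts, then the homotopy classes of maps from a finite polyhedron into $M$ form the direct limit of the corresponding classes for the $M_\alpha$. We give a short, self-contained proof of the full theorem. The charts are used only to contract small open sets to points of the union. A single cone formula on the prism $\sigma\times[0,1]$ over a simplex then produces both the deformed map and the homotopy to it.

## 1. The theorem

Maps are continuous, and $I=[0,1]$. Throughout, $M$ is a topological space and $(M_\alpha)_{\alpha\in A}$ is an increasing family of subsets indexed by a directed set. Each $M_\alpha$ has a topology of its own. The inclusions $M_\alpha\to M_\beta\to M$ for $\alpha\le\beta$ are continuous, but need not be embeddings. We assume that $M_\infty=\bigcup_\alpha M_\alpha$ is dense in $M$.

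For a subset $Z$ of a real vector space, put
$$\operatorname{conv}_2 Z=\{(1-s)x+sy : x,y\in Z,\ s\in I\}.$$

**Definition** ([G, Definition 1.7 and Remark 1.8]). Let $\phi\colon U\to V$ be a homeomorphism from an open set $U\subseteq M$ onto an arbitrary subset $V$ of a topological vector space $E$, which need not be locally convex. Let $V^{(2)}\subseteq V$ be non-empty and relatively open. Then $\phi$ is a *well-filled chart* with *core* $\phi^{-1}(V^{(2)})$ if the following hold for some $\alpha_0\in A$.

* **(W1)** There are increasing families, indexed by $\alpha\ge\alpha_0$, of open sets $U_\alpha\subseteq M_\alpha$ with union $U\cap M_\infty$, and of vector subspaces $E_\alpha\subseteq E$. Each $E_\alpha$ has a vector topology, and the inclusions $E_\alpha\to E_\beta\to E$ are continuous. The map $\phi$ restricts to a homeomorphism from the subspace $U_\alpha$ of $M_\alpha$ onto a subspace $V_\alpha$ of the topological space $E_\alpha$.
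* **(W2)** $\operatorname{conv}_2V^{(2)}\subseteq V$.
* **(W3)** If $\alpha\ge\alpha_0$ and $Z\subseteq V^{(2)}\cap V_\alpha$ is compact in $E_\alpha$, then $\operatorname{conv}_2Z\subseteq V_\beta$ for some $\beta\ge\alpha$.

The space $M$ *admits well-filled charts* if it is covered by cores of such charts.

The definition in [G] also requires $\operatorname{conv}_2(V^{(2)}\cap\bigcup_\alpha V_\alpha)\subseteq\bigcup_\alpha V_\alpha$. This is the case of two-point sets in (W3).

A *finite simplicial pair* $(X,C)$ consists of a finite geometric simplicial complex and a possibly empty subcomplex. We identify both with their underlying spaces. We write $[(X,C),(M,p)]$ for the set of maps $X\to M$ sending $C$ to $p$, modulo homotopy relative to $C$.

**Theorem** (Glöckner [G, Theorem 5.3]). *Suppose that $M$ admits well-filled charts. Let $(X,C)$ be a finite simplicial pair, let $p\in M_\infty$, and put $A_p=\{\alpha : p\in M_\alpha\}$. Then the natural map*
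$$\varinjlim_{\alpha\in A_p}\,[(X,C),(M_\alpha,p)]\longrightarrow[(X,C),(M,p)]$$
*is a bijection.*

For $(X,C)=(I^k,\partial I^k)$ this gives
$$\pi_k(M,p)=\varinjlim_{\alpha\in A_p}\pi_k(M_\alpha,p)\qquad(k\ge0),$$
which is [G, Theorem 1.13]. For $k\geq 1$ the natural map is a homomorphism, so this is an isomorphism of groups.

## 2. Previous work, and what is new

The prototype is the theorem of Palais [P, Theorem 12] on open subsets of locally convex spaces and their intersections with a dense vector subspace. A recent treatment of that case is in Glöckner and Neeb [GN, §14.1.2]. Khokhliuk and Maksymenko [KM] prove results for spaces of $C^r$-maps that overlap with consequences of the Theorem.

There are also local-to-global results for a subspace with the induced topology, due to Eilenberg and Wilder [EW], Eells and Kuiper [EK], Toruńczyk [T] and Kloeckner [K, Theorem D]. The Theorem differs from these in requiring continuity for the finer topologies of the $M_\alpha$.

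The only proof of the full Theorem that I know is the original one in [G, §§4–5]. It uses:

* a filling operator between function spaces (Lemma 4.1);
* three lemmas on charts and nested cores (Lemmas 4.3–4.5);
* a simultaneous deformation of all maps near a given one, constructed by an induction that carries eight properties (Lemma 4.6);
* a further perturbation that moves finitely many values into $M_\infty$ (Lemma 4.7).

**What is new here is the proof.** Like Glöckner's, it uses subdivision, induction on dimension, and cones. In [G], the boundary values on a simplex are coned to one of those values. The result must then be joined to the given map by a second interpolation, and the cone points must be moved into $M_\infty$ separately.

We instead cone off the bottom and sides of the whole prism $\sigma\times I$, sending the apex to a freely chosen nearby point of $M_\infty$. This does all three jobs at once. The induction then concerns a single map and a single open condition. Function spaces, dependence on parameters, nested cores and the final perturbation all disappear.

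The argument also proves the Theorem under a purely topological hypothesis, condition (L) below.

The general technique of extending over skeleta inside prescribed small neighbourhoods is classical; see [EW], [D] and [T]. The radial description of the prism is a variant of the usual proof of the homotopy extension property [H, Proposition 0.16].

Besides elementary point-set topology, the proof uses only two standard facts about a finite simplicial pair $(X,C)$:

1. The mesh of the iterated barycentric subdivisions of $X$ tends to $0$ [H, pp. 119–120].
2. The product $X\times I$ has a triangulation in which $(X\times\{0,1\})\cup(C\times I)$ is a subcomplex. One orders the vertices and uses the prism subdivision from [H, proof of Theorem 2.10].

## 3. The proof

Call a map $u\colon K\to M$ from a compact Hausdorff space **tame** if, for some $\alpha$, it takes values in $M_\alpha$ and is continuous as a map into $M_\alpha$. The same then holds for every larger index.

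Tameness passes to closed subsets of $K$. Since $A$ is directed, a map is tame if it is tame on each member of a finite closed cover. Finally, a continuous surjection $r\colon K'\to K$ of compact Hausdorff spaces is a quotient map, so $u$ is tame whenever $u\circ r$ is.

**Lemma 1.** *If $M$ admits well-filled charts, then it satisfies the following condition.*

> **(L)** For every $q\in M$ and every open set $O\ni q$, there are an open set $W\ni q$, a point $v\in M_\infty$ and a map $c\colon W\times I\to O$ such that:
>
> * $c(w,0)=w$ and $c(w,1)=v$ for all $w\in W$;
> * for every tame map $u\colon K\to M$ with image in $W$, the map $(z,s)\mapsto c(u(z),s)$ on $K\times I$ is tame.

*Proof.* Take a well-filled chart whose core contains $q$, and use it to identify $U$ with $V$ and $U_\alpha$ with $V_\alpha$. By (W2), the formula $(x,y,s)\mapsto(1-s)x+sy$ defines a map $V^{(2)}\times V^{(2)}\times I\to M$. It sends $\{(q,q)\}\times I$ to $q$. By the tube lemma, $q$ has an open neighbourhood $W\subseteq V^{(2)}$ with $\operatorname{conv}_2W\subseteq O$. By density, choose $v\in W\cap M_\infty$, and put
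$$c(w,s)=(1-s)w+sv.$$

Let $u\colon K\to W$ be tame. Choose $\alpha\ge\alpha_0$ such that $u$ is continuous into $M_\alpha$ and $v\in M_\alpha$. Then $Z=u(K)\cup\{v\}$ is compact in $M_\alpha$. By (W1), it is covered by the directed family of open subsets $U_\beta\cap M_\alpha$ of $M_\alpha$, where $\beta\ge\alpha$. Hence $Z\subseteq U_\beta$ for one such $\beta$.

It follows that $u$ is continuous into $E_\beta$, and that $Z\subseteq V^{(2)}\cap V_\beta$ is compact in $E_\beta$. By (W3), $\operatorname{conv}_2Z\subseteq V_\gamma$ for some $\gamma\ge\beta$. The map $(z,s)\mapsto(1-s)u(z)+sv$ is continuous into $E_\gamma$ and takes values in $V_\gamma$. It is therefore continuous into $M_\gamma$. ∎

For a homotopy $H$, write $H_t=H(\cdot,t)$.

**Lemma 2.** *Assume (L). Let $(X,C)$ be a finite simplicial pair and let $f\colon X\to M$ be a map with $f|_C$ tame. Let $\Omega\subseteq X\times M$ be an open set containing the graph of $f$. Then there is a homotopy $H$ relative to $C$ from $f$ to a tame map, such that the graph of every $H_t$ lies in $\Omega$.*

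*Proof.* We show by induction on $n\ge-1$ that the lemma holds, for all $f$ and $\Omega$, whenever the simplices of $X$ not in $C$ have dimension at most $n$. If $n=-1$, then $X=C$ and the constant homotopy works. Let $n\ge0$.

*Step 1: subdivide.* For each $x\in X$, choose an open box $N\times O\subseteq\Omega$ around $(x,f(x))$, and then choose $W$ and $c$ as in (L) for $f(x)\in O$. The resulting open sets $N\cap f^{-1}(W)$ cover $X$. By the Lebesgue number lemma, after repeated barycentric subdivision every simplex lies in one of them. The simplices not in $C$ still have dimension at most $n$.

Let $S$ be the set of $n$-simplices not in $C$. For each $\sigma\in S$ we now have a contraction $c_\sigma\colon W_\sigma\times I\to O_\sigma$ as in (L), with
$$f(\sigma)\subseteq W_\sigma\qquad\text{and}\qquad\sigma\times O_\sigma\subseteq\Omega. \tag{1}$$

*Step 2: deform the lower skeleton.* Let $Y$ be the union of $C$ and the $(n-1)$-skeleton. The set
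$$\Omega'=\bigl(\Omega\cap(Y\times M)\bigr)\setminus\bigcup_{\sigma\in S}\bigl(\partial\sigma\times(M\setminus W_\sigma)\bigr)$$
is open in $Y\times M$, and it contains the graph of $f|_Y$ by (1). The induction hypothesis gives a homotopy $G\colon Y\times I\to M$ relative to $C$ from $f|_Y$ to a tame map, with all graphs in $\Omega'$. In particular,
$$G(\partial\sigma\times I)\subseteq W_\sigma\qquad(\sigma\in S). \tag{2}$$

*Step 3: cone off each prism.* Fix $\sigma\in S$, and let
$$J=(\sigma\times\{0\})\cup(\partial\sigma\times I)$$
be the bottom and sides of the prism $\sigma\times I$. By (1) and (2), the maps $f$ on the bottom and $G$ on the sides define a map $u\colon J\to W_\sigma$.

The prism is the cone over $J$ with apex $a=(b,1)$, where $b$ is the barycentre of $\sigma$. Indeed, the prism is convex and $J$ is the union of its facets not containing $a$. So each point other than $a$ lies on exactly one segment from $a$ to a point of $J$. Thus
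$$r\colon J\times I\to\sigma\times I,\qquad r(z,s)=(1-s)z+sa,$$
is a quotient map that collapses $J\times\{1\}$ to $a$ and makes no other identifications. Since $c_\sigma(\cdot,1)$ is constant, the formula
$$\boxed{\,H\bigl((1-s)z+sa\bigr)=c_\sigma\bigl(u(z),s\bigr)\qquad(z\in J,\ s\in I)\,} \tag{3}$$
defines a map $H\colon\sigma\times I\to O_\sigma$. Taking $s=0$ shows that it extends $u$.

This map is tame on the top face $\sigma\times\{1\}$. If $n=0$, that face is the point $a$, which is sent into $M_\infty$. If $n\ge1$, it is $r(K\times I)$ with $K=\partial\sigma\times\{1\}$. Now $u|_K$ is tame because $G_1$ is. By (L) and (3), $H\circ r$ is tame on $K\times I$, and so $H$ is tame on $r(K\times I)$.

The prisms over the simplices of $S$ meet one another and $Y\times I$ only in their sides, where $H=G$. Hence the maps (3) and $G$ glue to a homotopy $H\colon X\times I\to M$ relative to $C$, with $H_0=f$. Its graphs lie in $\Omega$, by (1) and because $\Omega'\subseteq\Omega$. The map $H_1$ is tame on $Y$ and on each $\sigma\in S$, so it is tame. ∎

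**Proof of the Theorem.** By Lemma 1, condition (L) holds. We apply Lemma 2 twice, taking $\Omega$ to be the whole product.

*Surjectivity.* A map $f\colon X\to M$ sending $C$ to $p\in M_\infty$ is tame on $C$. By Lemma 2, it is homotopic relative to $C$ to a continuous map into some $M_\alpha$. After increasing $\alpha$, we have $\alpha\in A_p$.

*Injectivity.* Take two elements of the direct limit with the same image. Represent them by maps $f_0,f_1\colon(X,C)\to(M_\alpha,p)$ with a common index $\alpha$. There is a homotopy $F\colon X\times I\to M$ from $f_0$ to $f_1$ relative to $C$. It is tame on the subcomplex
$$D=(X\times\{0,1\})\cup(C\times I),$$
where it is given by $f_0$, $f_1$ and the constant $p$. Lemma 2, applied to $(X\times I,D)$, gives a tame map $F'$ that agrees with $F$ on $D$. For some $\beta\ge\alpha$, the map $F'$ is then a homotopy in $M_\beta$ from $f_0$ to $f_1$ relative to $C$. So the two elements are equal. ∎

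## 4. Complements

The two accompanying statements in [G] follow from the same argument.

**Approximation** ([G, Lemma 4.7]). In Lemma 2, all the maps $H_t$ can be kept in any given compact-open neighbourhood of $f$. Such a neighbourhood contains a basic one, defined by finitely many conditions $g(K_j)\subseteq O_j$ with $K_j$ compact and $O_j$ open. It suffices to take
$$\Omega=(X\times M)\setminus\bigcup_j\bigl(K_j\times(M\setminus O_j)\bigr).$$

**Maps of pairs** ([G, Remark 5.4]). Let $P\subseteq M_\theta$ be a subset on which $M$ and $M_\theta$ induce the same topology. Then every map from a compact Hausdorff space into $P$ is tame. Hence a map of pairs $(X,C)\to(M,P)$ is tame on $C$, and a homotopy of pairs between two tame maps is tame on $D$. The proof of the Theorem therefore gives
$$[(X,C),(M,P)]=\varinjlim_{\alpha\ge\theta}\,[(X,C),(M_\alpha,P)]$$
for homotopy classes of maps of pairs.
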